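\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\Gammahat{\widehat{\Gamma}}
\newcommand\Un{\mathrm{U}}
\newcommand\Or{\mathrm{O}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\hgt}{ht}
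\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}

\begin{document}

\title[Distorted centralizers and moduli of hypersurfaces]{Distorted centralizers, type IV domains, and the moduli spaces of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of smooth complex hypersurfaces of degree $d$ and dimension $n$ does not have hierarchically hyperbolic fundamental group when $n(d-2)\geq4$. Together with the theorem of Allcock and Wright on cubic surfaces, this decides the question for all but three pairs $(d,n)$. The obstruction is a distorted centralizer, and it also applies to symplectic mapping class groups. For the moduli spaces of Enriques surfaces, cubic fourfolds, and polarized K3 surfaces of every degree, we show that the Dehn function is at least exponential.
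\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results.}

Mapping class groups are the fundamental groups of the moduli spaces of curves, and it is natural to ask which other moduli spaces have fundamental groups with the same kind of geometry. Allcock and Wright \cite{AW} recently proved that the moduli space of smooth cubic surfaces is one of them: its orbifold fundamental group is a hierarchically hyperbolic group (HHG). They asked how far this extends, and singled out cubic threefolds, quotients of type IV domains, and symplectic mapping class groups. In this paper we show that, among hypersurfaces, their theorem is close to the last of its kind.

Let $\cU_{d,n}$ be the space of forms of degree $d\geq 3$ in $n+2$ variables that define smooth hypersurfaces, and let $\cM_{d,n}=[\bP\cU_{d,n}/PGL_{n+2}(\bC)]$ be the moduli orbifold. All fundamental groups are orbifold fundamental groups.

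\begin{theorem}[Main theorem]\label{T:main}
If $n(d-2)\geq4$, then $\pi_1(\cM_{d,n})$ has a finite subset whose centralizer is either distorted or not finitely generated. Hence $\pi_1(\cM_{d,n})$ is not hierarchically hyperbolic, not CAT(0), not biautomatic, and not semihyperbolic. The same holds for $\pi_1(\cU_{d,n})$ and $\pi_1(\bP\cU_{d,n})$.
\end{theorem}

For $n=0$ the group is a mapping class group of a punctured sphere. For $n\geq1$ only five pairs have $n(d-2)<4$. Plane cubics give a virtually free group, and cubic surfaces give an HHG by \cite{AW}. The other three are plane quartics, plane quintics and cubic threefolds, which we do not decide.

\head{Symplectic mapping class groups.}
A folklore conjecture recalled in \cite{AW} would make the symplectic mapping class group of a cubic surface an HHG. Without computing any of these groups, we show that the analogous statement fails for every surface of higher degree, and for nearly all other hypersurfaces.

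\begin{theorem}\label{T:symp}
The conclusions of Theorem \ref{T:main} hold for $\pi_0(\Symp(X,\omega))$ in the following cases.
\begin{enumerate}
\item $X$ is a smooth hypersurface of degree $d\geq3$ and dimension $n\geq2$ with the Fubini--Study form, and $X$ is not a cubic surface, a cubic, quartic or quintic threefold, or a cubic fivefold.
\item $X$ is a K3 surface and $\omega$ is a K\"ahler form with rational cohomology class.
\end{enumerate}
\end{theorem}

\head{Type IV domains.}
The first three entries on the list of key type IV examples in \cite{AW} are the moduli spaces in the next theorem. For these we find an obstruction that is invariant under quasi-isometry.

\begin{theorem}\label{T:examples}
The fundamental groups of the following moduli spaces have at least exponential Dehn function:
\begin{enumerate}
\item Enriques surfaces;
\item smooth cubic fourfolds;
\item amply polarized K3 surfaces, of any given degree.
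\end{enumerate}
So none of them is quasi-isometric to an HHG, a CAT(0) group or an automatic group.
\end{theorem}

This comes from a general condition on cusps. Let $L$ be a lattice of signature $(2,N)$, let $\cD$ be its type IV domain, and let $\Gamma\subset\Or(L)$ be a finite index subgroup preserving $\cD$. Let $\cR\subset L$ be a $\Gamma$-invariant set of vectors whose norms are negative and bounded, and let $\cH\subset\cD$ be the union of the hyperplanes $r^\perp$, $r\in\cR$. Set
$$\Gammahat=\pi_1\big(\Gamma\backslash(\cD-\cH)\big).$$
We call an isotropic plane $J\subset L_\bQ$ \emph{reducible} if $J^\perp/J$ is the orthogonal sum of non-zero subspaces $\Lambda_1,\Lambda_2$, and the image of each $r\in\cR\cap J^\perp$ lies in $\Lambda_1\cup\Lambda_2$.

\begin{theorem}\label{T:IV}
Suppose $L_\bQ$ has a reducible isotropic plane. Let $G$ be any group through which $\Gammahat\to\Or(L)$ factors. Then the conclusions of Theorem \ref{T:main} hold for $G$. If $G$ is finitely presented, its Dehn function is at least exponential.
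\end{theorem}

Some hypothesis on the cusps is needed. The moduli space of genus two curves has this form with $N=3$, and its fundamental group is an HHG. On the other hand, orthogonality, which drives the proof for ball quotients in \cite{AW}, has the opposite effect here.

\begin{corollary}\label{C:orth}
If $N\geq5$ and any two hyperplanes of $\cH$ that meet are orthogonal, then $\Gammahat$ has at least exponential Dehn function.
\end{corollary}

\subsection{Hierarchical hyperbolicity.}

We will not need the definition of an HHG. We use only the theorem of Haettel, Hoda and Petyt that every HHG is semihyperbolic \cite{HHP}. So are CAT(0) groups and biautomatic groups. A semihyperbolic group satisfies a quadratic isoperimetric inequality, and the centralizer of each of its finite subsets is finitely generated and undistorted; see \cite{AB} and \cite[III.$\Gamma$.4]{BH}.

\subsection{The proof.}\label{SS:proof}

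When a variety is close to a singular one, it is divided into pieces joined along necks. Monodromies supported in different pieces commute. For a nodal curve the necks are annuli, and the pieces vary independently. This is the source of the product regions in mapping class groups. For the degenerations we use, a neck has moduli of its own, and both sides depend on them. So in place of a product we get a fiber product.

\head{The key tool.}
Take a finite set $F$ of monodromies on one side of the neck, a monodromy $a$ on the other side, and a loop $t$ that acts hyperbolically on the homology of the neck. The elements $t^kat^{-k}$ centralize $F$, have length $O(k)$, and act on homology by matrices of exponential size. If $F$ accounts for enough of the homology, every finitely generated subgroup of its centralizer acts by matrices that grow at most quadratically in word length. So the centralizer is distorted. The argument needs only a few relations and one linear representation. For this reason it applies to groups that we cannot compute.

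\head{The three starting points.}
We carry this out for surfaces of degree $d\geq4$, using a point of multiplicity $d-1$. We do it for plane curves of degree $d\geq6$, using their cyclic covers. For cubic fourfolds we use a cusp of the period domain. All other cases of Theorem \ref{T:main} follow by adding variables one at a time.

\head{Architecture.}
Section \ref{S:background} contains background, and Section \ref{S:criterion} contains our criterion. Section \ref{S:IV} proves Theorem \ref{T:IV}. Sections \ref{S:degenerations} and \ref{S:growth}, which are independent of Section \ref{S:IV}, verify the criterion for surfaces and plane curves. Section \ref{S:final} completes the proofs.

\subsection{Previous work.}

L\"onne found presentations of the groups $\pi_1(\bP\cU_{d,n})$ \cite{Lonne}. Carlson and Toledo \cite{CT} introduced the representations on the homology of cyclic covers, which we use throughout. With them they proved that the kernel of the usual monodromy is almost always large, and that these groups are almost never lattices in simple Lie groups of higher rank. Bregman, Libgober and Zhu study CAT(0) geometry for families of plane curves \cite{BLZ}.

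The use of centralizers to detect non-positive curvature goes back to Gersten and Short \cite{GS} and Alonso and Bridson \cite{AB}. Commutators of the kind used in Section \ref{S:IV} are a known source of exponential area. Compare the work of Epstein and Thurston on $SL_3(\bZ)$ \cite[Chapter 10]{ECH}, of Bridson and Vogtmann on $\mathrm{Out}(F_n)$ \cite{BV}, and of Pueschel and Riley on mapping tori of products of free groups \cite{PR}. Leuzinger and Pittet proved that the arithmetic group $\Gamma$ itself has exponential Dehn function \cite{LP}. The genus two example shows that this does not pass to $\Gammahat$ in general. Our point is that a reducible cusp makes certain expensive relations survive the removal of $\cH$. The gluing in Section \ref{S:degenerations} is a form of Viro's patchworking \cite{Viro}.

\subsection{Questions.}

We record what our results leave open.

\head{The three remaining cases.}
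Hierarchical hyperbolicity for cubic threefolds is conjectured in \cite{AW}.

\begin{question}
Is $\pi_1(\cM_{d,n})$ an HHG exactly when $n(d-2)<4$?
\end{question}

\head{Weaker forms of non-positive curvature.}
We do not rule out relatively hierarchically hyperbolic structures. Also, unlike Theorem \ref{T:examples}, Theorem \ref{T:main} makes no claim about finite index subgroups.

\begin{question}
Is the Dehn function exactly exponential in Theorem \ref{T:examples}? Is it more than quadratic in all cases of Theorem \ref{T:main}?
\end{question}

\head{Irreducible cusps.}
The mirror arrangement of the even unimodular lattice of signature $(2,10)$ has no reducible plane, since $J^\perp/J$ is always of type $E_8$.

\begin{question}
Is $\Gammahat$ an HHG in this case?
\end{question}

\section{Background}\label{S:background}

\subsection{Centralizers.}

\begin{definition}
A group $G$ has \emph{undistorted centralizers} if, for every finite $F\subset G$, the centralizer $C_G(F)$ is finitely generated and quasi-isometrically embedded in $G$. (The case $F=\emptyset$ says that $G$ is finitely generated.)
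\end{definition}

As recalled above, semihyperbolic groups have undistorted centralizers. So the conclusions of Theorem \ref{T:main} hold for any group that does not.

\begin{lemma}\label{L:inherit}
Suppose $G$ has undistorted centralizers. Then so does the centralizer of any finite subset of $G$, and so does any group that surjects onto $G$ with finite kernel.
\end{lemma}

\begin{proof}
The centralizer of $F$ in $C_G(F')$ is $C_G(F\cup F')$. It is undistorted in $G$, and hence in the finitely generated subgroup $C_G(F')$.

Next let $G'\to G$ be onto with finite kernel, and let $\bar F$ be the image of a finite set $F\subset G'$. The preimage of $C_G(\bar F)$ is finitely generated and undistorted. It permutes the finite preimage of $\bar F$ by conjugation, so it contains $C_{G'}(F)$ with finite index.
\end{proof}

\subsection{Monodromy.}\label{SS:monodromy}

Homology has complex coefficients. Fix $d\geq3$, and let $n\geq1$. For $f\in\cU_{d,n}$, the group $\mu_d$ of $d$th roots of unity acts by scalars on $M_f=\{f=1\}\subset\bC^{n+2}$. Write
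$$H_{n+1}(M_f)=\bigoplus_\chi H_{n,\chi}$$
for the decomposition by characters of $\mu_d$.

Since $M_f/\mu_d$ is the complement of $X_f=\{f=0\}\subset\bP^{n+1}$, the space $H_{n,1}$ is the primitive part of $H_n(X_f)$. For $\chi\neq1$, the space $H_{n,\chi}$ is the $\chi$-eigenspace in the middle homology of the cyclic cover $\{v^d=f\}\subset\bP^{n+2}$. In either case the intersection form, multiplied by $i$ if it is skew, gives a non-degenerate Hermitian form $\langle\ ,\ \rangle$ on $H_{n,\chi}$. It is usually indefinite. We get monodromy representations
$$\rho_{n,\chi}:\pi_1(\cU_{d,n})\to\Un(H_{n,\chi}).$$
We use three standard facts about them.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M:descend} The family $M_f$ is $GL_{n+2}(\bC)$-equivariant, and $\cM_{d,n}=[\cU_{d,n}/(GL_{n+2}(\bC)/\mu_d)]$. So the map $\pi_1(\cU_{d,n})\to\Un(H_{n,\chi})/\mu_d$ factors through $\pi_1(\cM_{d,n})$.

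\item\label{M:irred} $\rho_{n,\chi}$ is irreducible. Indeed, the meridians of the discriminant are conjugate, each acts by a map $x\mapsto x+c\langle x,r\rangle r$ with $c\neq0$, and the vanishing cycles $r$ span. A non-zero invariant subspace therefore contains one of them, and hence all. See \cite[Section 3.2]{VoisinBook} for $\chi=1$ and \cite{CT} for cyclic covers.

\item\label{M:TS} (Thom--Sebastiani; see \cite{Oka}.) Map $\cU_{d,n}\times\bC^*$ to $\cU_{d,n+1}$ by $(f,c)\mapsto f+cy^d$. The space $M_{f+cy^d}$ is naturally homotopy equivalent to the join of $M_f$ and $\{cy^d=1\}$. So, as a representation of $\pi_1(\cU_{d,n})$,
$$H_{n+1,\chi'}=\bigoplus_{\chi\neq\chi'}H_{n,\chi}.$$
A generator of $\pi_1(\bC^*)$ acts on the summands by distinct roots of unity.
\end{enumerate}

\section{A criterion for distorted centralizers}\label{S:criterion}

Let $H$ be a finite dimensional complex vector space with a non-degenerate Hermitian form, and let $\rho:\Pi\to\Un(H)$ be a representation of a group $\Pi$. For $r\in H$, let $P_r$ be the operator $x\mapsto\langle x,r\rangle r$. Operator norms are taken with respect to any fixed positive definite norm on $H$.

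\begin{definition}
We call $\rho$ \emph{obstructive} if it has no factorization $\Pi\to G\to\Un(H)$ in which $G$ has undistorted centralizers.
\end{definition}

The map $\Pi\to G$ is not assumed to be injective or surjective.

\begin{proposition}\label{P:criterion}
Suppose there are $a,t\in\Pi$ and a finite set $F\subset\Pi$ with the following properties.
\begin{enumerate}
\item \textbf{Commutation:} $t^kat^{-k}$ commutes with $F$ for all $k\geq0$.
\item \textbf{Definiteness:} There is a subspace $W\subset H$, with $W^\perp$ semidefinite, that is spanned by vectors $r$ for which $P_r$ lies in the algebra generated by $\rho(F)$.
\item \textbf{Growth:} $\|\rho(t^kat^{-k})\|$ grows exponentially with $k$.
\end{enumerate}
Then $\rho$ is obstructive.
\end{proposition}

\begin{proof}
Let $Z$ be the centralizer of $\rho(F)$ in $\Un(H)$. If $z\in Z$ and $r$ is one of the spanning vectors, then $P_{zr}=zP_rz^{-1}=P_r$. So $z$ multiplies $r$ by a scalar of modulus one. Thus $Z$ acts on $W$ through a compact torus.

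It follows that $Z$ preserves the filtration
$$0\subset W\cap W^\perp\subset W^\perp\subset H,$$
and that it preserves a positive definite inner product on each of the three graded pieces. Indeed, the first is a subspace of $W$, the form on the second is definite, and the third is dual to $W$.

Split the filtration linearly and give $H$ the resulting norm. Each $z\in Z$ is then $u+\nu$, where $u$ is a block diagonal isometry and $\nu$ is strictly block triangular. When a product of such elements is expanded, every term with three or more factors $\nu$ vanishes. Hence
\begin{equation}\label{E:quadratic}
\|z_1\cdots z_m\|\leq\big(1+m\max_i\|\nu_i\|\big)^2 .
\end{equation}

Now suppose $\rho$ factors through a group $G$ with undistorted centralizers, and let $C\subset G$ be the centralizer of the image of $F$. It maps to $Z$. The image of $t^kat^{-k}$ lies in $C$ and has length $O(k)$ in $G$, so it has length $O(k)$ in a finite generating set of $C$. By \eqref{E:quadratic}, $\|\rho(t^kat^{-k})\|=O(k^2)$. This contradicts the growth assumption.
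\end{proof}

\section{Reducible cusps of type IV domains}\label{S:IV}

In this section we prove Theorem \ref{T:IV}. Fix a reducible plane $J$.

\subsection{Coordinates.}

The domain $\cD$ is one component of
$$\{[\omega]\in\bP(L_\bC):(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.$$
It is also the space of positive definite planes in $L_\bR$, and in this way all of $\Or(L)$ acts on it by isometries. Each point determines, equivariantly, a positive definite form on $L_\bR$:
$$\|x\|_\omega^2=\frac{4\,|(\omega,x)|^2}{(\omega,\bar\omega)}-(x,x).$$

Choose a basis $e_1,e_2$ of $J\cap L$, and an isotropic plane in $L_\bQ$ with dual basis $f_1,f_2$. Identify $J^\perp/J=\Lambda_1\oplus\Lambda_2$ with the orthogonal complement $\Lambda$ of these four vectors. After changing the signs of $e_1$ and $f_1$ if necessary, each point of $\cD$ has a unique representative
$$\omega=\tau f_1+f_2+(\tau\xi_1+\xi_2)+we_1+w'e_2,\qquad \Im\tau>0,\quad \xi_1,\xi_2\in\Lambda_\bR,$$
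and $w'$ is determined by $(\omega,\omega)=0$. Set
$$\xi=e_1\otimes\xi_1+e_2\otimes\xi_2\in V:=J_\bR\otimes\Lambda_\bR,\qquad \hgt=(\omega,\bar\omega)/\Im\tau .$$
Then $(\tau,\xi,\Re w,\hgt)$ identifies $\cD$ with $\{\Im\tau>0\}\times V\times\bR\times\bR_{>0}$. We have
\begin{equation}\label{E:norms}
\|x_1e_1+x_2e_2\|_\omega^2=\frac{4\,|x_1\tau+x_2|^2}{\hgt\cdot\Im\tau},\qquad \|e_1\wedge e_2\|_\omega=\frac4{\hgt}.
\end{equation}

We use two kinds of isometries. For $e\in J_\bR$ and $\lambda\in\Lambda_\bR$, the Eichler transformation
$$E(e,\lambda):x\mapsto x+(x,e)\lambda-(x,\lambda)e-\tfrac12(\lambda,\lambda)(x,e)e$$
fixes $\tau$ and $\hgt$, and translates $\xi$ by $e\otimes\lambda$. Commutators of these give the translations of $\Re w$, and $E(e,\lambda)$ commutes with $E(e',\lambda')$ when $\lambda\perp\lambda'$.

Second, let $g\in GL^+(J_\bR)$ act dually on the span of $f_1,f_2$ and trivially on $\Lambda_\bR$. It acts on $\tau$ by a M\"obius transformation, acts on $\xi$ by $g\otimes1$, and multiplies $\hgt$ by $\det g$. It conjugates $E(e,\lambda)$ to $E(ge,\lambda)$. The two kinds together generate a transitive group.

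Choose a hyperbolic $g\in SL(J\cap L)$ and non-zero $\lambda_i\in\Lambda_i$. After passing to a power of $g$ and to multiples of the $\lambda_i$, we may assume that $g$ and all $E(e_j,\lambda_i)$ lie in $\Gamma$. Let $\Gamma_0$ be the group they generate. The eigenlines of $g$ are irrational, so both $g^ke_1$ and $\det(g^ke_1,e_1)$ grow exponentially.

\subsection{Relations that survive.}

\begin{lemma}\label{L:lifts}
There are $t,a,b_1,b_2\in\Gammahat$, lying over $g$, $E(e_1,\lambda_1)$, $E(e_1,\lambda_2)$ and $E(e_2,\lambda_2)$, such that $t^kat^{-k}$ commutes with $b_1$ and $b_2$ for all $k$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\cD$ be the set where $\tau$ lies on the axis of $g$ and $\hgt$ equals a large constant. It is $\Gamma_0$-invariant.

We claim that if $r\in\cR$ is orthogonal to some $\omega\in\Sigma$, then $r\in J^\perp$. After applying a power of $g$, we may assume that $\tau$ lies in a fixed compact set. Now $\|r\|_\omega^2=-(r,r)$ is bounded, and $\|e_j\|_\omega$ is small by \eqref{E:norms}. So the integers $(r,e_j)$, which are at most $\|r\|_\omega\|e_j\|_\omega$ in absolute value, vanish.

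Write such an $r$ as $x_1e_1+x_2e_2+\lambda$, where $\lambda$ is a non-zero vector of $\Lambda_1$ or $\Lambda_2$. Its hyperplane is given by $(\xi_1,\lambda)=-x_1$ and $(\xi_2,\lambda)=-x_2$. These equations involve just one of the factors $V_i=J_\bR\otimes\Lambda_{i,\bR}$ of $V$. Therefore
$$\Sigma-\cH\cong\bR^2\times V_1^\circ\times V_2^\circ,$$
where $V_i^\circ\subset V_i$ is the complement of a locally finite union of affine subspaces of codimension two. In particular $V_i^\circ$ is connected.

The fundamental group of $\Gamma_0\backslash(\Sigma-\cH)$ maps to $\Gammahat$. Its elements are the triples $(\gamma,\phi_1,\phi_2)$, where $\gamma\in\Gamma_0$ and $\phi_i$ is a lift, to the universal cover of $V_i^\circ$, of the action of $\gamma$ on $V_i^\circ$. Since $E(e_j,\lambda_i)$ acts trivially on the factor other than $V_i$, we may choose
$$a=(E(e_1,\lambda_1),*,\mathrm{id}),\qquad b_j=(E(e_j,\lambda_2),\mathrm{id},*).$$
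Let $t$ be any triple over $g$. Then $t^kat^{-k}=(E(g^ke_1,\lambda_1),*,\mathrm{id})$, and this commutes with $b_j$ in each of the three entries.
\end{proof}

\begin{lemma}\label{L:IVcriterion}
For each $m\geq1$, the elements $a,t$ and the set $F=\{b_1^m,b_2^m\}$ satisfy the assumptions of Proposition \ref{P:criterion} for the action of $\Gammahat$ on $L_\bC$.
\end{lemma}

\begin{proof}
Commutation is Lemma \ref{L:lifts}. We have $(E(e,\lambda)-1)^2=-(\lambda,\lambda)P_e$. So definiteness holds with $W=J_\bC$, and growth holds because $g^ke_1$ grows exponentially.
\end{proof}

\subsection{Area.}

\begin{proof}[Proof of Theorem \ref{T:IV}]
The first claim follows from Lemma \ref{L:IVcriterion} and Proposition \ref{P:criterion}. For the second, take a finite presentation of $G$ whose generators include $a$, $b=b_1$ and $t$. The word
$$w_k=[t^kat^{-k},b]$$
has length $4k+4$ and is trivial in $G$. We bound its area from below by integrating a $1$-form.

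Choose a symmetric bilinear form $\beta$ on $\Lambda_\bR$ with $\beta(\lambda_1,\lambda_2)=1$. Define an alternating form on $V$ by
$$\Omega(e\otimes\lambda,e'\otimes\lambda')=\det(e,e')\,\beta(\lambda,\lambda'),$$
and let $\alpha=\frac12\Omega(\xi,d\xi)$, a $1$-form on $\cD$. Each of our two kinds of isometries multiplies $d\alpha$ and $\hgt$ by the same factor. By transitivity, the pointwise norm of $d\alpha$ is a constant times $\hgt$.

If $K\subset\cD$ is compact, then $\hgt$ is bounded on $\Or(L)\cdot K$. Indeed, by \eqref{E:norms},
$$4/\hgt(\gamma\omega)=\|\gamma^{-1}(e_1\wedge e_2)\|_\omega ,$$
and non-zero vectors of $\bigwedge^2L$ have norm bounded below for $\omega\in K$. So $d\alpha$ is bounded on $\Or(L)\cdot K$.

Fix $\omega_0\in\cD$, and for each generator $x$ fix a smooth path from $\omega_0$ to $x\omega_0$. Every word then determines a path, made of translates of these. Fill the loop of each relator with a smooth disk. The loop $\ell_k$ of $w_k$ bounds a chain made of $\mathrm{Area}(w_k)$ translates of these disks by elements of $\Or(L)$. By Stokes' theorem there is a constant $c$ with
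\begin{equation}\label{E:stokes}
\Big|\int_{\ell_k}\alpha\Big|\leq c\cdot\mathrm{Area}(w_k).
\end{equation}

To compute the integral, consider the form $\theta=ds-\alpha$ on $V\times\bR$. It is preserved by
$$\tilde g(\xi,s)=((g\otimes1)\xi,s)\qquad\text{and}\qquad T_v(\xi,s)=(\xi+v,\ s+\tfrac12\Omega(v,\xi)),\quad v\in V.$$
We have $\tilde gT_v\tilde g^{-1}=T_{(g\otimes1)v}$, and $[T_v,T_{v'}]$ translates $s$ by $\Omega(v,v')$. Let the letters $t,a,b$ act by $\tilde g$, $T_{e_1\otimes\lambda_1}$ and $T_{e_1\otimes\lambda_2}$. Then $w_k$ translates $s$ by $\det(g^ke_1,e_1)$.

Project the paths chosen for $t,a,b$ to $V$, and lift them to paths in $V\times\bR$ from $(\xi(\omega_0),0)$ to its images under the three letters. Their translates assemble to a lift of the projection of $\ell_k$. The integral of $\theta$ over this lift is zero, because $\theta$ is invariant and each letter has exponent sum zero in $w_k$. So
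$$\int_{\ell_k}\alpha=\int ds=\det(g^ke_1,e_1).$$
This grows exponentially, and \eqref{E:stokes} completes the proof.
\end{proof}

\section{Degenerations of surfaces and plane curves}\label{S:degenerations}

This section and the next prove the following. Put $\zeta=e^{2\pi i/d}$.

\begin{proposition}\label{P:base}
The representation $\rho_{n,\chi}$ is obstructive in the following cases.
\begin{itemize}
\item \textbf{Case S:} $n=2$, $d\geq4$ and $\chi=1$.
\item \textbf{Case C:} $n=1$, $d\geq6$ and $\Re\chi(\zeta)<-\frac12$.
\end{itemize}
\end{proposition}

A character as in Case C exists: take $\chi(\zeta)=\zeta^{\lfloor d/2\rfloor}$. We treat the two cases together. To a form $f$ we attach a surface $Y(f)\subset\bP^3$, namely $\{f=0\}$ in Case S and $\{v^d=f\}$ in Case C. Write $H=H_{n,\chi}$ and $\rho=\rho_{n,\chi}$.

\emph{In Case C, the homology of a space with a $\mu_d$-action always means its $\chi$-eigenspace.} So for smooth $Y(f)$, in both cases $H$ consists of the classes in $H_2(Y(f))$ orthogonal to the hyperplane class.

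\subsection{The singular surfaces.}\label{SS:singular}

In each case we define a parameter space $T$, a Zariski open subset $S\subset T$, and a form $f_0$ depending on a point of $T$. We also specify one or two \emph{special points} $o$. In weighted affine coordinates at $o$, the form $f_0$ is the sum of a weighted homogeneous \emph{principal part} $Q_o$, of weighted degree $d_o$ and with an isolated singularity, and terms of higher weighted degree.

\head{Case S.}
Let $g$ and $h$ be forms in $x_1,x_2,x_3$ of degrees $d-1$ and $d$, and set
$$f_0=x_0g-h.$$
Let $T$ be the set of $(g,h)$ for which the plane curve $g=0$ is smooth and meets the line $x_3=0$ transversally, at points where $h\neq0$. Let $S$ be the subset where the curves $g=0$ and $h=0$ meet transversally. The special point is $(1:0:0:0)$, all weights are $1$, and $Q_o=g$.

\head{Case C.}
Let $p$ and $q$ be monic polynomials in one variable, of degrees $m=\lfloor d/2\rfloor$ and $\lfloor(d-1)/2\rfloor$. Set
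$$f_0(x,y,z)=y^d\,p(xz/y^2)+xy^{d-1}q(xz/y^2).$$
Let $T$ be the set of $(p,q)$ for which each of $p,q$ has simple non-zero roots. Let $S$ be the subset where they have no common root. There are two special points.
\begin{itemize}
\item At $(0:0:1)$, give $x,y$ weights $2,1$. Then $Q_o=y^dp(x/y^2)$ and $d_o=d$.
\item At $(1:0:0)$, give $z,y$ weights $2,1$. Then $Q_o=y^{d-1}q(z/y^2)$ and $d_o=d-1$.
\end{itemize}
A monomial $x^iy^jz^k$ of degree $d$ has weighted degree $d+i-k$ at the first point and $d-i+k$ at the second. So if its weighted degree is less than $d_o$ at one special point, it is more than $d_o$ at the other. We also regard the special points as points of $Y(f_0)$.

\head{A common affine model.}
Fix a point of $S$. In Case S, view $g$ and $h$ as polynomials on $\bC^2$ by setting $x_3=1$. In Case C, use coordinates $(u,v)$ on $\bC^2$, and set $g=v^d-p(u)$ and $h=q(u)$. In both cases the curve $C=\{g=0\}$ is smooth, and it meets $\{h=0\}$ transversally in a finite set $D$. So
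$$A=\{wg=h\}\subset\bC^2\times\bC$$
is a smooth rational surface. Let $A^*=A$ in Case S, and $A^*=A-\{w=0\}$ in Case C. Let $Y_0^*$ be $Y(f_0)$ minus the special points.

\begin{lemma}\label{L:model}
The surface $Y_0^*$ is smooth and contains $A^*$ as an open subset. The complement $\Theta=Y_0^*-A^*$ is a smooth curve whose components are punctured spheres.
\end{lemma}

\begin{proof}
In Case S, $A^*$ is the chart $x_3=1$, with $w=x_0$. On $\Theta$ we have $\partial f_0/\partial x_0=g\neq0$, and $(x_1:x_2)$ identifies $\Theta$ with $\bP^1$ minus $d-1$ points.

In Case C, $A^*$ is the part of the chart $y=1$ where $x\neq0$, with $u=xz$ and $w=1/x$. The part of $\Theta$ in $x=0$ is given by $v^d=p(0)y^d$ with $y\neq0$, and consists of copies of $\bC$. The part in $y=0$ is given by $v^d=x^{d-m}z^m$ with $xz\neq0$, and consists of copies of $\bC^*$. Since $v\neq0$ on $\Theta$, the surface is smooth there.
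\end{proof}

\subsection{Smoothing.}

A \emph{smoothing} at $o$ is a polynomial $R_o$ in the affine coordinates at $o$, all of whose monomials have weighted degree less than $d_o$, such that $0$ is a regular value of $Q_o+R_o$. The constant $-1$ is an example. Let $\cE\to T$ be the space of choices of a smoothing at each special point. Its fibers are connected, and $R_o=-1$ defines a section.

A morphism of complex varieties is topologically a fiber bundle over a dense Zariski open subset of its target \cite[Corollaire 5.1]{Verdier}. The smoothings at $o$ depend only on $Q_o$. So after imposing a Zariski open condition on $g$ in Case S, or on each of $p$ and $q$ in Case C, we may assume that $\cE\to T$ is a fiber bundle. We shrink $T$ and $S$ accordingly, and write $\cE_S$ for the part of $\cE$ over $S$.

For $\epsilon>0$, multiply each monomial of weighted degree $j$ in $R_o$ by $\epsilon^{d_o-j}$, and homogenize to degree $d$. Call the result $R_o^\epsilon$, and set
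$$f_\epsilon=f_0+\sum_oR_o^\epsilon .$$

\begin{lemma}[Patchworking]\label{L:patch}
Let $K\subset\cE_S$ be compact. For small $\epsilon$, we have $f_\epsilon\in\cU_{d,n}$ at all points of $K$. As a bundle over $K$, the surface $Y=Y(f_\epsilon)$ is obtained by gluing the following along their boundaries:
\begin{enumerate}
\item a compact deformation retract $Y^\circ$ of $Y_0^*$;
\item for each $o$, a compact deformation retract $M_o$ of the affine surface given by $Q_o+R_o=0$ in Case S, and by $v^d=Q_o+R_o$ in Case C.
\end{enumerate}
In Case C the decomposition is $\mu_d$-equivariant.
\end{lemma}

\begin{proof}
Measure radii at $o$ with a weighted homogeneous radius function. Choose $\kappa$ large, then $\delta$ small, then $\epsilon$ small. All estimates below are uniform on $K$.

Rescale a sphere of radius between $\kappa\epsilon$ and $\delta$ to radius $1$. Near it, $f_\epsilon$ becomes a multiple of $Q_o+O(1/\kappa+\delta)$, with the error measured in $C^1$. Since $Q_o$ has an isolated singularity, the zero set of $f_\epsilon$ is smooth there and transverse to the sphere. So the region between these radii is a collar. The same estimate applies to $f_0$ at radii below $\delta$, and to $Q_o+R_o$ at radii above $\kappa$.

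Rescale the ball of radius $\kappa\epsilon$ to radius $\kappa$. On it, $\epsilon^{-d_o}f_\epsilon$ tends to $Q_o+R_o$ as $\epsilon\to0$. Outside the balls of radius $\delta$, the form $f_\epsilon$ tends to $f_0$. Both limits have smooth zero sets transverse to the boundary, and such zero sets are stable up to isotopy. This gives the decomposition. In Case C it is a decomposition of the plane and the branch curve, and it lifts to the cyclic cover.
\end{proof}

Take $K$ to be a compact deformation retract of the variety $\cE_S$. Then $f_\epsilon$ defines a homomorphism $\pi_1(\cE_S)\to\pi_1(\cU_{d,n})$, and it suffices to find $a,t,F$ in $\pi_1(\cE_S)$. Choose a general base point in $S$. Using the section, we have
$$\pi_1(\cE_S)=B\rtimes\pi_1(S),$$
where $B$ is the fundamental group of the fiber.

Each $M_o$ is the Milnor fiber of an isolated surface singularity in $\bC^3$, so it is homotopy equivalent to a wedge of $2$-spheres. Excision and duality give $H_i(Y,Y^\circ)=\bigoplus_oH^{4-i}(M_o)$. So there is an exact sequence
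\begin{equation}\label{E:exact}
0\to H_2(Y_0^*)\to H_2(Y)\to\bigoplus_oH^2(M_o),
\end{equation}
in which the last map is intersection with cycles in the $M_o$. The first map is $\pi_1(S)$-equivariant.

\subsection{Commutation and definiteness.}

\begin{lemma}\label{L:commute}
The kernel of $\pi_1(S)\to\pi_1(T)$ commutes with $B$.
\end{lemma}

\begin{proof}
The bundle $\cE_S$ and its section extend over $T$. So the action of $\pi_1(S)$ on $B$ factors through $\pi_1(T)$.
\end{proof}

\begin{lemma}\label{L:definite}
Some finite set $F\subset B$ satisfies the definiteness assumption of Proposition \ref{P:criterion}.
\end{lemma}

\begin{proof}
Let $W\subset H$ be the image of $\bigoplus_oH_2(M_o)$. Fix $o$, and choose a linear form $l$ for which $Q_o+l$ is a Morse function with distinct critical values. Then $R_o=l-s$ is a smoothing whenever $s$ is not a critical value. Put into $F$ a distinguished system of loops in the $s$-line around the critical values. Do this for each $o$.

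We apply Picard--Lefschetz theory \cite[Chapter 2]{AGV}. In Case S, each loop acts by $1+P_r$, and the vanishing cycles $r$ form a basis of $H_2(M_o)$. In Case C, each critical point gives a singularity $v^d=x^2+y^2$ of the surface, and $H_2(M_o)$ is the sum of their vanishing homologies. Each of these has a one-dimensional $\chi$-eigenspace $\bC r$, and the corresponding loop acts by $1+cP_r$ with $c\neq0$. In both cases $W$ is spanned by vectors of the required kind.

Now let $x\in H$ be orthogonal to $W$. By \eqref{E:exact} it is represented by a cycle in $Y^\circ$. We can view this cycle in a resolution of $Y(f_0)$, where it has the same self-intersection and is still orthogonal to the hyperplane class. The resolution is rational by Lemma \ref{L:model}, so its intersection form has exactly one positive direction. The hyperplane class has positive square. Therefore $\langle x,x\rangle\leq0$.
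\end{proof}

\section{Exponential growth}\label{S:growth}

It remains to find $a$ in the kernel of $\pi_1(S)\to\pi_1(T)$, and $t\in\pi_1(S)$, that satisfy the growth assumption. We reduce this to a computation on the curve $C$. Set
$$\Psi=H_1(C,D),\qquad\Psi_0=H_1(C)\subset\Psi .$$
These are representations of $\pi_1(S)$. The action on $\Psi/\Psi_0\subset H_0(D)$ is through a finite group.

\subsection{From the surface to the curve.}

\begin{lemma}\label{L:subquotient}
There is a subrepresentation $\Psi'\subset\Psi$, on which $\pi_1(S)$ acts through a finite group, such that $\Psi/\Psi'$ is a subquotient of $H_2(Y)$.
\end{lemma}

\begin{proof}
All spaces and pairs in this proof form fiber bundles over some dense Zariski open subset of $S$. The fundamental group of this subset surjects onto $\pi_1(S)$, and all the maps below are equivariant for it.

Let $\tilde A$ be the blow-up of $\bC^2$ at $D$, with exceptional locus $\Delta$. Then $A$ is the complement in $\tilde A$ of the strict transform of $C$. This is a copy of $C$ that meets $\Delta$ transversally in $D$. The Gysin sequence for the pair $(\tilde A,\Delta)$ reads
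$$H_3(\tilde A,\Delta)\to H_1(C,D)\to H_2(A,A\cap\Delta)\to H_2(\tilde A,\Delta).$$
The outer terms equal $H_3(\bC^2,D)$ and $H_2(\bC^2,D)$, which vanish. Also $A\cap\Delta$ is a disjoint union of copies of $\bC$. Hence $H_2(A)\cong\Psi$.

The map $H_2(A^*)\to H_2(A)$ is onto. In Case S there is nothing to prove. In Case C its cokernel embeds in $H_0(A-A^*)$. The components of $A-A^*$ are the lines where $w=0$ and $u$ is a root of $q$. Each is $\mu_d$-invariant, so $H_0(A-A^*)$ has no $\chi$-eigenspace.

By \eqref{E:exact}, the map $H_2(A^*)\to H_2(Y)$ has the same kernel as $H_2(A^*)\to H_2(Y_0^*)$. By the Gysin sequence this kernel is a quotient of $H_1(\Theta)$. By Lemma \ref{L:model}, the first homology of $\Theta$ is spanned by loops around the punctures, which the monodromy permutes. So the action on the kernel is through a finite group. Let $\Psi'$ be the image of the kernel in $\Psi$.
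\end{proof}

\subsection{The two loops.}

\begin{lemma}\label{L:a}
There are elements $a_i$ in the kernel of $\pi_1(S)\to\pi_1(T)$ that act trivially on $\Psi_0$, such that the sum of the subspaces $(a_i-1)\Psi$ contains $\Psi_0$.
\end{lemma}

\begin{proof}
We use loops along which $C$ is constant and only $D$ moves. These act trivially on $\Psi_0$.

\head{Case S.}
The map $h:C\to\bC$ is proper. Since the base point is general, it has simple critical points with distinct critical values. Join $0$ to the critical values by paths that are disjoint except at $0$. Over the $i$th path, the two sheets that come together form an arc $\gamma_i$ with ends in $D$. The classes of these arcs are a basis of $\Psi$.

The line $s\mapsto(g,h-sx_3^d)$ lies in $T$, and it lies in $S$ away from the critical values. Let $a_i$ be the loop in this line that follows the $i$th path, circles its end, and returns. It is null-homotopic in $T$. It acts by the half twist along $\gamma_i$, so $(a_i-1)\gamma_i=-2\gamma_i$.

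\head{Case C.}
Let one root $c$ of $q$ move, keeping $p$ and the other roots of $q$ fixed. We stay in $T$ for all but finitely many values of $c$. Since the base point is general, the roots $u_1,\dots,u_m$ of $p$ are not among these values. Join $c$ to the $u_i$ by paths that avoid these values and are disjoint except at $c$. Let $a_i$ be the loop in which $c$ follows the $i$th path, circles $u_i$, and returns. It is null-homotopic in $T$.

Lift the paths to $C$, starting at one point over $c$, and let $\gamma_i$ be the $\chi$-component of the $i$th lift. The point over $u_i$ is fixed by $\mu_d$ and $\chi\neq1$, so $\gamma_i$ defines a class in $\Psi$. The curve $C$ deformation retracts to the preimage of the union of the paths. It follows that the differences $\gamma_i-\gamma_j$ span $\Psi_0$. The loop $a_i$ moves the $i$th lift to the next sheet, so it multiplies $\gamma_i$ by $\chi(\zeta)^{\pm1}\neq1$. Thus $\gamma_i\in(a_i-1)\Psi$.
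\end{proof}

The lower bounds on $d$ are needed for the next lemma.

\begin{lemma}\label{L:t}
Some $t\in\pi_1(S)$ has an eigenvalue of modulus greater than $1$ on $\Psi_0$.
\end{lemma}

\begin{proof}
In Case S, the group $\pi_1(S)$ surjects onto $\pi_1(\cU_{d-1,1})$, and $\Psi_0$ surjects onto the first homology of the projective curve $g=0$. This is non-zero because $d-1\geq3$. It is spanned by vanishing cycles, so two of them have intersection number $j\neq0$. On their span, one transvection times the inverse of the other has determinant $1$ and trace $2+j^2$.

In Case C, the group $\pi_1(S)$ surjects onto the braid group on the $m\geq3$ roots of $p$. It acts on $\Psi_0$ by the reduced Burau representation with parameter $\eta=\chi(\zeta)^{\pm1}$; see for example \cite{McMullen}. The first two standard generators preserve a plane, on which they act in a suitable basis by
$$\sigma_1=\begin{pmatrix}-\eta&1\\0&1\end{pmatrix},\qquad\sigma_2=\begin{pmatrix}1&0\\ \eta&-\eta\end{pmatrix}.$$
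So $\sigma_1\sigma_2^{-1}$ has determinant $1$ and trace $1-2\Re\eta>2$.
\end{proof}

\begin{remark}
For cubic surfaces the curve $g=0$ is a conic, and for plane quintics $p$ has only two roots. In these cases no such $t$ exists.
\end{remark}

\begin{proof}[Proof of Proposition \ref{P:base}]
Take $F$ from Lemma \ref{L:definite} and $t$ from Lemma \ref{L:t}. Write $\Psi=\Psi^+\oplus\Psi^1\oplus\Psi^-$, according to whether the generalized eigenvalues of $t$ have modulus greater than, equal to, or less than $1$. Since $t$ has finite order on $\Psi/\Psi_0$ and on $\Psi'$, we have $\Psi^\pm\subset\Psi_0$ and $\Psi'\subset\Psi^1$.

We know $\Psi^+\neq0$. By Lemma \ref{L:a}, there are $a=a_i$ and $x\in\Psi$ such that $(a-1)x$ has a non-zero component in $\Psi^+$. Since $a$ fixes $\Psi^\pm$ pointwise, we may take $x\in\Psi^1$. Then $ax$ has a non-zero component in $\Psi^+$.

The element $t^kat^{-k}$ sends $t^kx$ to $t^kax$. In $\Psi/\Psi'$ the first vector grows at most polynomially, and the second grows exponentially. So the norm of $t^kat^{-k}$ on $\Psi/\Psi'$ grows exponentially. By Lemma \ref{L:subquotient}, so does its norm on $H_2(Y)$. This space is $H$ plus at most a trivial summand, so the growth assumption holds.

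All conjugates of $a$ in $\pi_1(S)$ lie in the kernel of the map to $\pi_1(T)$. So commutation holds by Lemma \ref{L:commute}, and Proposition \ref{P:criterion} applies.
\end{proof}

\section{Proofs of the main results}\label{S:final}

\subsection{The type IV examples.}\label{SS:examples}

We write $U$ for the even unimodular lattice of signature $(1,1)$, and take root lattices to be negative definite.

\begin{lemma}\label{L:E8}
Suppose $L=U^2\oplus E_8\oplus L'$ with $L'\neq0$, and that the reflection in each $r\in\cR$ preserves $L$. Then every isotropic plane $J$ in $U^2\otimes\bQ$ is reducible.
\end{lemma}

\begin{proof}
The reflection in $r\in\cR\cap J^\perp$ induces a reflection of the definite lattice $E_8\oplus L'$. The decomposition of a definite lattice into indecomposable summands is unique, so the reflection permutes these summands. It fixes a non-zero vector of $E_8$, so it preserves $E_8$. Hence the image of $r$ lies in $E_8$ or in $L'$.
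\end{proof}

\begin{proof}[Proof of Theorem \ref{T:examples}]
Each moduli space has the form $\Gamma\backslash(\cD-\cH)$. It is quasi-projective, so $\Gammahat$ is finitely presented. Conventions about generic stabilizers change $\Gammahat$ only by a finite normal subgroup, which does not affect the Dehn function. By Theorem \ref{T:IV} it suffices to find a reducible plane.

For Enriques surfaces, $L=U\oplus U(2)\oplus E_8(2)$ and $\cR$ is the set of vectors of norm $-2$ \cite{Namikawa}. Take $J$ in the span of the first two summands. Since $E_8(2)$ has no vectors of norm $-2$, the set $\cR\cap J^\perp$ is empty. So $J$ is reducible.

For cubic fourfolds, $L=U^2\oplus E_8^2\oplus A_2$ is the primitive cohomology with its sign reversed. The set $\cR$ consists of the vectors of norm $-2$, and the vectors $r$ of norm $-6$ with $(r,L)\subset3\bZ$ \cite{VoisinTorelli,Laza,Looijenga}. The period map is an isomorphism of orbifolds from $\cM_{3,4}$ to $\Gamma\backslash(\cD-\cH)$, where $\Gamma$ is the monodromy group; see \cite[Proposition 1.3]{Zheng} for the stabilizers. Lemma \ref{L:E8} applies.

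For amply polarized K3 surfaces of degree $2k$, we have $L=U^2\oplus E_8^2\oplus\langle-2k\rangle$, and $\cR$ is the set of vectors of norm $-2$ \cite[Chapter 6]{Huybrechts}. Again Lemma \ref{L:E8} applies.

The last sentence of the theorem holds because HHGs, CAT(0) groups and automatic groups satisfy quadratic isoperimetric inequalities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:orth}]
Indefinite rational forms of rank at least $5$ are isotropic. Applying this twice gives an isotropic plane $J$. If $r,r'\in\cR\cap J^\perp$ have independent images in $J^\perp/J$, then they span a negative definite plane. So their hyperplanes meet, and $r\perp r'$. Thus the images lie on mutually orthogonal lines in a space of dimension $N-2\geq3$, and $J$ is reducible.
\end{proof}

\begin{lemma}\label{L:cubic}
For $d=3$, the representation $\rho_{4,1}$ is obstructive.
\end{lemma}

\begin{proof}
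This representation is the composition $\pi_1(\cU_{3,4})\to\Gammahat\to\Un(L_\bC)$. The first map is onto. Its kernel is central and is a quotient of $\pi_1(GL_6(\bC)/\mu_3)$, a finitely generated abelian group of rank one. The winding number of the discriminant is a homomorphism $\pi_1(\cU_{3,4})\to\bZ$ that is non-zero on the kernel. So any commutator in the kernel lies in its torsion subgroup, whose order we call $m$.

Lift $a,t,b_1,b_2$ from Lemma \ref{L:lifts} to $\pi_1(\cU_{3,4})$. The lifts satisfy
$$[t^kat^{-k},b_j^m]=[t^kat^{-k},b_j]^m=1.$$
Now apply Lemma \ref{L:IVcriterion} and Proposition \ref{P:criterion}.
\end{proof}

\subsection{Adding a variable.}

\begin{proposition}\label{P:step}
If $\rho_{n,\chi}$ is obstructive, then so is $\rho_{n+1,\chi'}$ for every $\chi'\neq\chi$.
\end{proposition}

\begin{proof}
Suppose $\rho_{n+1,\chi'}$ factors through a group $G$ with undistorted centralizers. Let $c\in G$ be the image of a generator of $\pi_1(\bC^*)$ in \ref{M:TS}, and let $G'=C_G(c)$. By Lemma \ref{L:inherit}, $G'$ has undistorted centralizers. It contains the image of $\pi_1(\cU_{d,n})$, and it preserves each eigenspace of $c$. One of these eigenspaces is $H_{n,\chi}$.

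The eigenspaces are mutually orthogonal, so the form of $H_{n+1,\chi'}$ is non-degenerate on $H_{n,\chi}$. By \ref{M:irred} and Schur's lemma, it is a multiple of the standard form there. So $\rho_{n,\chi}$ factors as $\pi_1(\cU_{d,n})\to G'\to\Un(H_{n,\chi})$, a contradiction.
\end{proof}

\subsection{Conclusion.}

Let $n_0$ be the least $n$ with $n(d-2)\geq4$. Thus $n_0=4$ for $d=3$, $n_0=2$ for $d=4,5$, and $n_0=1$ for $d\geq6$. By Lemma \ref{L:cubic} and Proposition \ref{P:base}, some $\rho_{n_0,\chi_0}$ is obstructive, with $\chi_0=1$ for $d\leq5$ and $\chi_0\neq1$ for $d\geq6$. There are $d-1\geq2$ characters other than $\chi_0$. So Proposition \ref{P:step} shows that $\rho_{n,\chi}$ is obstructive whenever
\begin{equation}\label{E:range}
(n,\chi)=(n_0,\chi_0),\qquad\text{or }\ n=n_0+1\text{ and }\chi\neq\chi_0,\qquad\text{or }\ n\geq n_0+2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
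Let $G$ be one of the three groups in the theorem. By \eqref{E:range}, some $\rho_{n,\chi}$ is obstructive. By \ref{M:descend}, its reduction modulo $\mu_d$ factors through $G$. Let $G'$ be the fiber product of $G$ and $\Un(H_{n,\chi})$ over $\Un(H_{n,\chi})/\mu_d$. Then $\rho_{n,\chi}$ factors through $G'$, so $G'$ does not have undistorted centralizers. Since $G'$ surjects onto $G$ with finite kernel, neither does $G$, by Lemma \ref{L:inherit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:symp}]
For a hypersurface $X$, Moser's argument gives a homomorphism $\pi_1(\cU_{d,n})\to\pi_0(\Symp(X,\omega))$. The target preserves the primitive homology and its intersection form, so $\rho_{n,1}$ factors through it. By \eqref{E:range}, $\rho_{n,1}$ is obstructive for all $n\geq2$, except possibly when $(d,n)$ is $(3,2)$, $(3,3)$, $(4,3)$, $(5,3)$ or $(3,5)$. This proves (1).

For (2), rescale $\omega$ so that its class is a primitive ample class, with orthogonal complement $L\subset H^2(X,\bZ)$. By the Torelli theorem, the moduli stack of such polarized surfaces is the orbifold $\Gamma\backslash(\cD-\cH)$ of Section \ref{SS:examples}, with $\Gamma$ the monodromy group. On each surface the K\"ahler forms in the given class form a convex set. So Moser's argument gives a factorization
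$$\Gammahat\to\pi_0(\Symp(X,\omega))\to\Or(L),$$
and Theorem \ref{T:IV} applies.
\end{proof}

\end{document}
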